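\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}
\begin{frontmatter}
\title{A Fermi motion contribution of order $v^3$ to $J/\psi$ production at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Fermi motion corrections to $c\to J/\psi$ fragmentation are known through order $v^4$, but only for an isolated $c\bar c$ pair. We treat the region where the remaining charm quark moves as slowly as the constituents. At weak coupling it adds a term $\Delta\,\delta(z-2/3)$ of relative order $\alpha_s^3\sim v^3$. Causality gives a sum rule which fixes the interference part of $\Delta$, whatever the shape of the wave function. We calculate this part at three loops with full color and spin dependence. It raises the fragmentation probability by a fraction $1.22\,\alpha_s^3$, and a $p_T^{-5}$ spectrum by $1.05\,\alpha_s^3$. The rest of $\Delta$ is a three-body quantity which is positive if $cc\bar c$ has no bound state below the $J/\psi+c$ threshold.
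\end{abstract}
\end{frontmatter}

\section{Introduction}

The large $J/\psi$ yield at the Tevatron [1] could not be explained by color singlet production at lowest order. This led to the color octet mechanism of nonrelativistic QCD [2] and to a closer study of the singlet channels. One of these is the fragmentation $c\to J/\psi+c$, first calculated for constituents at relative rest [3].

Gomshi Nobary and Nikoobakht [4] included the Fermi motion in this channel through a Gaussian light-cone wave function. They reported modified distributions but an unchanged total cross section, which they attributed to the momentum sum rule. The effect has since been expanded systematically in the quark velocity $v$. The $v^2$ term was obtained in [5] and the $v^4$ term in [6]. They change the fragmentation probability by about $-13\%$ and $+1.7\%$ [6]. The fragmentation function is also known at next-to-leading order in $\alpha_s$ [7], and $J/\psi$ production with open charm at B factories has reached the next order [8].

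All these works assign the Fermi motion to the bound pair alone. The spectator quark can, however, have a velocity of order $v$ relative to the pair, and it then exchanges color with the constituents. Nayak, Qiu and Sterman [9] identified this color transfer. They studied its infrared poles for a spectator much faster than the constituents and estimated its size, leaving the three-body region open. That region fills a fraction $v^3$ of phase space, so it enters before the $v^4$ correction.

In this work we derive its contribution to the fragmentation function. We show that the integral of the interference term is fixed by a three-loop coefficient, calculate that coefficient, and carry the result over to collider spectra. To our knowledge neither the sum rule nor the coefficient has been obtained before. Our use of analyticity follows the treatment of the two-body threshold by Melnikov, Vainshtein and Voloshin [10] and by Beneke and Ruiz-Femen\'{\i}a [11], who found a delta-function term in pair production at third order.

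\section{The three-body wave function and quarkonium formation}

We work at weak coupling, $m\alpha_s^2\gg\Lambda_{\rm QCD}$, where $m$ is the quark mass and $v=C_F\alpha_s/2$. The quarks are labelled 1 and 2 and the antiquark 3. The pair (13) forms the ground state $\psi(r)$, with energy $E_\psi$. The spectator has relative momentum ${\bf k}$ and reduced mass $\mu=2m/3$. For $k\ll m$ the meson carries the momentum fraction
\begin{equation}
z=\frac23+\frac{k_z}{3m}.
\end{equation}
At leading power in the threshold expansion [12], the three particles are created at one point and then move in their color Coulomb potentials [13].

\medskip\noindent{\bf (a) Spectator interaction off}

\noindent Give each particle the momentum $p=(m,{\bf 0})$ and choose the gauge $n\cdot A=0$, with $n=(1,0,0,-1)$. The diagram in which the gluon creates the pair (23) is, without its color factor,
\begin{equation}
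{\cal A}=\frac{g^2}{4m^2}\left[-\bar u_2\gamma^\nu v_3\,
\frac{\bar u_1\gamma_\nu(3\sla p+m)\Gamma}{8m^2}
+\frac{\bar u_2\sla n v_3\;\bar u_1\Gamma}{2p\cdot n}\right].
\end{equation}
The source spinors obey $\sum\Gamma\bar\Gamma=\sla n$. In the Dirac representation they are $\Gamma=(\sigma^3\xi_0,-\xi_0)$, and
\begin{equation}
{\cal A}=\frac{g^2\sqrt{2m}}{8m^2}\sum_{i=1}^3w_i\,
(\xi_2^\dagger\sigma^i\eta_3)(\xi_1^\dagger\sigma^i\xi_0),\qquad w=(1,1,3).
\end{equation}
The second diagram follows from $1\leftrightarrow2$, with a minus sign.

We project the spin by $\eta_3\xi_1^\dagger\to\sigma^\lambda/\sqrt2$. Here $\sigma^0=1$ gives the $\eta_c$, $\lambda=1,2$ the transverse $J/\psi$ and $\lambda=3$ the longitudinal one. The spin sums of the two diagrams become $X_\lambda$ and $Y_\lambda$ times $\xi_2^\dagger\sigma^\lambda\xi_0/\sqrt2$, with
\begin{equation}\label{XY}
X=(5;\,-3,-3,1),\qquad Y=(0;\,2,2,6).
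\end{equation}

There are two color triplet states, $|s\rangle$ and $|o\rangle$, in which (13) is a singlet or an octet. We fix their phases so that the state with (23) in a singlet is $|s\rangle/N+\varsigma|o\rangle$, where $N=3$ and $\varsigma=(1-1/N^2)^{1/2}$. The color Fierz identity then gives
\begin{equation}\label{Mso}
{\cal M}_s\propto\tfrac12\sqrt N\,\varsigma^2X_\lambda,\qquad
{\cal M}_o\propto-\tfrac12\sqrt N\,\varsigma\,(X_\lambda/N+Y_\lambda).
\end{equation}

Without the spectator interaction only ${\cal M}_s$ contributes. Dividing by the source normalization ${\rm Tr}[(3\sla p+m)\sla n]=12m$, we find the probability density at threshold,
\begin{equation}\label{rho}
\begin{split}
\rho_\lambda\equiv\frac{dP_\lambda}{d^3k}\bigg|_{0}
&=\frac1{12m}\,\frac{6m}{(2m)^3}\,\frac{|\psi(0)|^2}{(2\pi)^3}\sum|{\cal M}_s|^2
=\frac{{\cal N}X_\lambda^2}{512\pi m^3},\\
{\cal N}&=\frac{32\alpha_s^2|\psi(0)|^2}{27m^3}.
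\end{split}
\end{equation}
This agrees with the threshold value of the distribution in $z$ and invariant mass in [3]. The lowest order $J/\psi$ fragmentation function of [3] is
\begin{equation}\label{D0}
D_0(z)={\cal N}\,\frac{z(1-z)^2(16-32z+72z^2-32z^3+5z^4)}{(2-z)^6}.
\end{equation}
Its integral is $P_0={\cal N}(1189/30-57\ln2)=0.1239\,{\cal N}$. For the $\eta_c$, $P_0={\cal N}(773/30-37\ln2)=0.1202\,{\cal N}$.

\medskip\noindent{\bf (b) Spectator interaction on}

\noindent Let ${\bf r}={\bf r}_1-{\bf r}_3$ and ${\bf R}={\bf r}_2-({\bf r}_1+{\bf r}_3)/2$, and define
\begin{equation}
d_\pm=|{\bf R}\pm{\bf r}/2|,\qquad
S=\frac1{d_+}+\frac1{d_-},\qquad O=\frac1{d_+}-\frac1{d_-}.
\end{equation}
The Hamiltonian is $H=-\nabla_r^2/m-\nabla_R^2/2\mu-\alpha_sU$, with $U=-\sum_{i<j}T_i\cdot T_j/r_{ij}$. We have $T_1\cdot T_3={\rm diag}(-C_F,1/2N)$ and $T_1\cdot T_2=(P_{12}-1/N)/2$, where $P_{12}$ exchanges the quark colors. The three products add up to $-C_F$. Therefore
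\begin{equation}\label{U}
U_{ss}=\frac{C_F}r,\quad U_{so}=U_{os}=\frac\varsigma2\,O,\quad
U_{oo}=-\frac1{2Nr}+\frac N4S+\Bigl(\frac N4-\frac1N\Bigr)O.
\end{equation}

Let $\Psi_{\bf k}$ be the scattering solution with incident wave $\psi(r)e^{i{\bf k}\cdot{\bf R}}|s\rangle$. At the production point we write
\begin{equation}
\Psi_{\bf k}(0)=\psi(0)\bigl[(1+f_s(k))|s\rangle+f_o(k)|o\rangle\bigr].
\end{equation}
By time reversal the production amplitude is $\psi(0)[(1+f_s){\cal M}_s+f_o{\cal M}_o]$. The density (\ref{rho}) is thus multiplied by $|1+h_\lambda|^2$, where
\begin{equation}\label{h}
h_\lambda(k)=f_s-\frac1\varsigma\Bigl(\frac1N+\frac{Y_\lambda}{X_\lambda}\Bigr)f_o .
\end{equation}
The function $h_\lambda$ depends only on $k/m\alpha_s$. For $k\sim mv$ it contains the Fermi motion and the rearrangement of the quarks to all orders.

For $|k|\gg mv$ we use the Born series, assuming as usual that it is asymptotic. Since $O$ is odd under ${\bf r}\to-{\bf r}$, it must act an even number of times. There is then no first order term:
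\begin{equation}\label{asy}
h=\frac{h_2}{(-ik)^2}+\frac{h_3}{(-ik)^3}+{\cal O}\Bigl(\frac{\ln k}{k^4}\Bigr),
\qquad h_n\propto(m\alpha_s)^n\ \ \mbox{real}.
\end{equation}

The term $-2h_2/k^2$ in $|1+h|^2$ is an integrable part of the second order correction. We leave it there and do not need its value. What remains of $|1+h|^2-1$ falls as $k^{-4}$, up to a logarithm, and is concentrated at $k\sim mv$. Against any smooth function of $z$ it acts as
\begin{equation}\label{delta}
\begin{split}
\delta D_\lambda(z)&=\Delta_\lambda\,\delta(z-\tfrac23),\\
\Delta_\lambda&=\rho_\lambda\int d^3k\,
\Bigl[2\,{\rm Re}\,h_\lambda+\frac{2h_{2\lambda}}{k^2}+|h_\lambda|^2\Bigr].
\end{split}
\end{equation}
By scaling, $\Delta_\lambda$ is of relative order $\alpha_s^3$. Corrections to the source or to $H$ bring extra powers of $k/m$ or $\alpha_s$. Through order $\alpha_s^3$ they give only integrable functions of $k$, so they do not change $\Delta_\lambda$.

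The interference term in (\ref{delta}) can be integrated without solving the three-body problem. We use the causality argument of Lax and Phillips [14]. In the coordinates ${\bf x}=({\bf R},\sqrt3\,{\bf r}/2)$, the operator ${\cal L}=2\mu(H-E_\psi)$ is minus the six-dimensional Laplacian plus a local potential. The auxiliary wave equation
\begin{equation}
(\partial_\tau^2+{\cal L})\Phi=0
\end{equation}
therefore has unit propagation speed. Taking ${\bf k}$ along $z$, $\Psi_{\bf k}$ is the Fourier transform in $\tau$ of the solution with incident pulse $\delta(\tau-R_z)\psi(r)|s\rangle$.

The scattered wave is generated by $U_{os}$ at the point ${\bf x}$ at time $R_z$. It cannot reach the origin before the time $R_z+|{\bf x}|\ge0$. Hence
\begin{equation}
h(k)=\int_0^\infty d\tau\,e^{ik\tau}a(\tau),\qquad a(\tau)\ \mbox{real}.
\end{equation}
Because $\psi$ is the ground state, the continuous spectrum of ${\cal L}$ starts at zero. Exponential growth of $a(\tau)$ can come only from three-body bound states below $E_\psi$. It follows that $h$ is analytic for ${\rm Im}\,k>0$, apart from poles at such states, and that $h(-k)=h(k)^*$ for real $k$.

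The interference integral is then $4\pi\int_{-\infty}^\infty dk\,(k^2h+h_2)$, with symmetric limits. We close the contour in the upper half plane. By (\ref{asy}) the integrand behaves there as $h_3/(ik)$, and the large semicircle contributes $\pi h_3$. We obtain the sum rule
\begin{equation}\label{sum}
\Delta_\lambda=\rho_\lambda\Bigl[-4\pi^2h_{3\lambda}
+\int d^3k\,|h_\lambda|^2+8\pi^2i\sum{\rm Res}\,(k^2h_\lambda)\Bigr].
\end{equation}
We call the first term $\Delta^{\rm int}_\lambda$. It is perturbative, and the only property of $\psi(r)/\psi(0)$ that enters it is the slope at the origin, which the Coulomb singularity fixes. The residues are absent if there is no three-body bound state.

\section{The three-loop coefficient}

We set $m=1$ and $k=i\kappa$. After the incident exponential is factored out, the kinetic operator generates a Brownian motion starting at the origin. The components of ${\bf r}$ and ${\bf R}$ have variances $2t$ and $3t/2$, and ${\bf R}$ has a drift ${\bf u}$ with $u=3\kappa/2$. By the Feynman--Kac formula, the Born series is the time-ordered expansion of the average ${\rm E}\exp(\alpha_s\int U\,dt)$.

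Define the pure numbers
\begin{equation}\label{br}
\langle V_1V_2V_3\rangle=\Bigl(\frac u2\Bigr)^3\int_{0<t_1<t_2<t_3}d^3t\;
{\rm E}\,[V_1(t_1)V_2(t_2)V_3(t_3)].
\end{equation}
Inside brackets, $r$ and $\pm$ stand for $1/r$ and $1/d_\pm$. Pair vertices that come after the last spectator vertex build up $\psi(r)/\psi(0)=1-C_F\alpha_sr/2+\cdots$. A final $\int dt_3/r$ therefore means $-r(t_2)/2$, which is the finite part of that integral. Since $O$ is a dipole potential at large $R$, the slowest late-time tail is $dt/t^{3/2}$, and the third order is infrared finite.

We need five integrals,
\begin{equation}
\begin{gathered}
I_1=\langle OOr\rangle,\qquad I_2=\langle OrO\rangle,\qquad I_3=\langle rOO\rangle,\\
I_4=\langle{+}{+}O\rangle,\qquad I_5=\langle{+}{-}O\rangle .
\end{gathered}
\end{equation}
Reflection of ${\bf r}$ gives $\langle OSO\rangle=2(I_4+I_5)$ and $\langle SOO\rangle=2(I_4-I_5)$. Write the third order terms of $f_s$ and $f_o/\varsigma$ as $(4m\alpha_s/3\kappa)^3$ times $J_s$ and $J_o$. Multiplying out the matrices (\ref{U}) gives
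\begin{equation}\label{J}
\begin{split}
J_s&=\frac{\varsigma^2}4\Bigl[C_F(I_1+I_3)-\frac{I_2}{2N}+\frac N2(I_4+I_5)\Bigr],\\
J_o&=\frac12\Bigl(\frac N4-\frac1N\Bigr)\Bigl[C_FI_1-\frac{I_2+I_3}{2N}+NI_4\Bigr].
\end{split}
\end{equation}

To evaluate them we use the time inversion of Brownian motion [15]. The process $\omega\,{\bf x}(1/\omega)$ is a Brownian motion without drift, starting at ${\bf r}=0$, ${\bf R}={\bf u}$. Each $V\,dt$ becomes $V\,d\omega/\omega$. The integrand is homogeneous of degree $-3$ under ${\bf u}\to l{\bf u}$, $\omega\to l^2\omega$. We may thus trade the overall scale of the $\omega_i$ for an integral over ${\bf u}$:
\begin{equation}\label{inv}
\langle V_1V_2V_3\rangle=\frac1{16\pi}\int_{0<q<p<1}\frac{dp\,dq}{pq}\int d^3u\;
{\rm E}\,[V_1(1)V_2(p)V_3(q)].
\end{equation}
The arguments on the right are values of $\omega$. The integrand of $\int d^3u$ is unchanged after integration if all three are rescaled together.

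Two changes of notation will be used repeatedly. For positive $A,B,C$ let $W^2=AB+BC+CA$, and put
\begin{equation}
x=\tan\beta=B/W,\qquad y=\tan\chi=C/W .
\end{equation}
When $A+B=1$ we have $W=(x+y)/(1+x^2)$. The region $0<C<B<1-C$ then becomes
\begin{equation}\label{map}
{\cal D}:\ 0<y<x,\quad y^2+2xy<1,\qquad
\frac{dB\,dC}{BC}=\frac{2\,dx\,dy}{xy(1+x^2)} .
\end{equation}
We also write $\Cl=\sum_{n\ge1}n^{-2}\sin(n\pi/3)=1.01494$ and use the log-sine integrals [16]
\begin{equation}\label{tab}
\begin{aligned}
\int_{\pi/6}^{\pi/2}\ln(2\sin\beta)\,d\beta&=\frac\Cl2, &
\int_{\pi/6}^{\pi/2}\ln(2\sin\beta-1)\,d\beta&=-\frac{2\Cl}3,\\
\int_0^{\pi/6}\ln^2(2\sin\beta)\,d\beta&=\frac{7\pi^3}{216}, &
\int_{\pi/6}^{\pi/2}\ln^2(2\sin\beta)\,d\beta&=\frac{\pi^3}{108}.
\end{aligned}
\end{equation}

\medskip\noindent{\bf (a) One vertex inside the pair}

\noindent Let the two $O$ vertices be at $\omega>\omega'$ and the pair vertex at $b$. We use
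\[
\int\frac{d^3u}{|{\bf u}+{\bf e}|\,|{\bf u}+{\bf e}'|}={\rm const}-2\pi|{\bf e}-{\bf e}'| .
\]
The constant cancels in $O(\omega)O(\omega')$. Under the average, the ${\bf u}$ integral of this product is $4\pi(|{\bf L}_+|-|{\bf L}_-|)$, where
\[
{\bf L}_\pm={\bf R}(\omega)-{\bf R}(\omega')+\tfrac12[{\bf r}(\omega)\pm{\bf r}(\omega')].
\]
In units where ${\bf r}(b)$ has variance $b$, these vectors have variances $a_+=\omega$ and $a_-=\omega-\omega'$. Their covariances with ${\bf r}(b)$ are $c_\pm=[\min(\omega,b)\pm\min(\omega',b)]/2$. The Gaussian average is ${\rm E}\,|{\bf L}|/r=2G/\pi$, with
\begin{equation}\label{G}
G=\frac2b\int_0^1dl\,\sqrt{ab-l^2c^2}
=\frac{\sqrt{ab-c^2}}b+\frac ac\arcsin\frac c{\sqrt{ab}} .
\end{equation}
Each of $I_1,I_2,I_3$ is therefore $(2\pi)^{-1}\int(G_+-G_-)\,dp\,dq/(pq)$.

For $I_1$ we have $(\omega,\omega',b)=(1,p,q)$, so that $c_+=q$ and $c_-=0$. Taking the finite part at $q=0$,
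\begin{equation}
\begin{split}
2\pi I_1={}&-\int_0^1\frac{dq\,\ln q}{q^{3/2}}
\Bigl[\sqrt{1-q}+\frac{\arcsin\sqrt q}{\sqrt q}-2\Bigr]
-4\int_0^1dp\,\frac{1-\sqrt{1-p}}{p^{3/2}}\\
={}&\Bigl(\frac{7\pi}2-2\pi\ln2-8\Bigr)-4(\pi-2).
\end{split}
\end{equation}
Hence
\begin{equation}
I_1=-\frac14-\ln2=-0.9431 .
\end{equation}

For $I_2$ we have $(\omega,b,\omega')=(1,p,q)$. Put $B=(p+q)/2$, $C=(p-q)/2$ and $A=1-B$. Both square roots in $G_\pm$ then equal $W$ and cancel, leaving $G_+-G_-=\beta/B-(A+C)\chi/C$. By (\ref{map}),
\begin{equation}
I_2=\frac2\pi\int_{\cal D}\frac{dx\,dy}{(x+y)^2(x-y)}
\left[\Bigl(\frac\beta x-\frac\chi y\Bigr)+\frac{\chi\,(x^2-y^2)}{y(1+x^2)}\right].
\end{equation}
In the first term we integrate over $x$ at fixed $y/x$. In the second we integrate over $x$ at fixed $y$. The two terms become
\begin{equation}
\begin{split}
\frac12\int_{\pi/6}^{\pi/2}d\beta\,\cos\beta
\Bigl[\frac{\pi/2-3\beta}{2\sin\beta-1}+\frac\beta{\sin\beta}\Bigr]
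&=\frac\pi4\ln2-\frac34\Cl,\\
\int_0^{\pi/6}d\chi\,\chi\Bigl[\frac\pi2-3\chi-\cot\chi\,\ln(2\sin\chi)\Bigr]&=\frac{\pi^3}{54},
\end{split}
\end{equation}
where we integrated by parts and used (\ref{tab}). Thus
\begin{equation}
I_2=\frac{\pi^2}{27}+\frac{\ln2}2-\frac{3\Cl}{2\pi}=0.2275 .
\end{equation}

For $I_3$ we have $(b,\omega,\omega')=(1,p,q)$. Define $g(s)=s\sqrt{1-s^2}+\arcsin s$. Then $G_+=g(s\sqrt p)/s$ with $s=(1+q/p)/2$, and $G_-=2g(\sqrt{p-q}/2)$. Adding and subtracting $2g(\sqrt p/2)$ gives
\begin{equation}
\begin{split}
2\pi I_3={}&-\int_{1/2}^1ds\,\ln(2s-1)\,\frac d{ds}\Bigl[\frac2s\int_0^s\frac{ds'}{s'}g(s')\Bigr]\\
&-4\int_0^{1/2}\frac{ds}s\,g(s)\ln(1-4s^2).
\end{split}
\end{equation}
We integrate by parts with $\int ds\,s^{-2}\ln(2s-1)=(2-1/s)\ln(2s-1)-2\ln s$. Setting $s=\sin\beta$ and using (\ref{tab}), we get
\begin{equation}
2\pi I_3=-4Z-\frac{\pi^3}{54}-\pi\ln^22-\pi\ln2+3\Cl ,
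\end{equation}
where
\begin{equation}
\begin{split}
Z&=\int_{-1/2}^1\frac{ds}s\arcsin s\,\ln|1-2s|\\
&=-\frac{\pi^3}9+\int_0^\pi d\phi\,{\rm Re}\,\Li(2\cos\phi)-F(\pi/3)
\end{split}
\end{equation}
and $F(\theta)=\int_0^\theta d\phi\,\Li(-\cos\phi/\cos\theta)$. The integral over $(0,\pi)$ is $\pi^3/24$, by Jensen's formula for $\int_0^\pi d\phi\,\ln|1-2l\cos\phi|$. With $\ell(\theta)=\ln(2\cos\theta)$, differentiation gives
\[
F'(\theta)=-\frac{\pi^2}{12}+\ell'(\theta)\Bigl[2\int_0^\theta\ell-\theta\,\ell(\theta)\Bigr].
\]
Since $\ell(\pi/3)=0$, we have $F(\pi/3)=-\pi^3/36-\frac32\int_0^{\pi/3}\ell^2=-\pi^3/24$. Hence $Z=-\pi^3/36$ and
\begin{equation}
I_3=\Li(\tfrac12)-I_2=0.3547 .
\end{equation}
As a check, expanding (\ref{G}) in $c^2$ and integrating the first terms reproduces $I_2\simeq0.227$ and $I_3\simeq0.355$.

\medskip\noindent{\bf (b) Three spectator vertices}

\noindent We Fourier transform the three potentials. The ${\bf u}$ integral sets ${\bf P}_1+{\bf P}_2+{\bf P}_3=0$ and leaves
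\begin{equation}
\Omega(A,B,C)=\frac1{\pi^3}\int\frac{d^3P_1\,d^3P_2}{P_1^2P_2^2P_3^2}\,
e^{-AP_1^2-BP_2^2-CP_3^2}.
\end{equation}
Only differences of $\Omega$ occur, and they are finite. The exponent is $-\sum_i\omega_iP_i^2-2\sum_{i<j}\epsilon_{ij}\,\omega_j{\bf P}_i\cdot{\bf P}_j$, with $\epsilon_{ij}=1$ for equal signs and $1/2$ for opposite signs. The four sign patterns give
\begin{equation}
(A,B,C)=\left\{
\begin{array}{ll}
(1-p,\ 0,\ p-q), & {+}{+}{+}\\
(1-p,\ 0,\ p), & {+}{+}{-}\\
(1-\frac{p+q}2,\ \frac{p+q}2,\ \frac{p-q}2),\quad & {+}{-}{+}\\
(1-\frac{p-q}2,\ \frac{p-q}2,\ \frac{p-q}2), & {+}{-}{-}\,.
\end{array}\right.
\end{equation}
The Gaussian integral without denominators is $\pi^3/W^3$. Integrating it over $A$ and $C$ gives
\begin{equation}
\frac{\partial\Omega}{\partial B}=-\frac4B\arctan\frac BW ,
\end{equation}
and likewise for the other two derivatives.

For $I_4$ we integrate $\partial\Omega/\partial C$ between the first two patterns and put $C=p\xi$. The $q$ integral gives $-\ln(1-\xi)$ and the $p$ integral gives $\pi\ln(1+\sqrt\xi)$. Therefore
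\begin{equation}
I_4=-\frac14\int_0^1\frac{d\xi}\xi\ln(1-\xi)\ln(1+\sqrt\xi)=\frac3{16}\zeta(3)=0.2254 .
\end{equation}

For $I_5$ we join the last two patterns along $A=1-B$ at fixed $C$. At fixed $B$ and $C$, the measure $dp\,dq/(pq)$ integrates to
\[
\frac{dC}C\ln\frac{(1-2C)(B+C)}{B-C},\qquad C<B<1-C .
\]
We interchange $A$ and $B$ in the term with $\partial\Omega/\partial A$, which removes the factor $1-2C$. Then (\ref{map}) gives
\begin{equation}
I_5=\frac1{2\pi}\int_{\cal D}\frac{\beta\,dx\,dy}{xy(1+x^2)}
\ln\frac{(x-y)(1+y^2)}{(x+y)(1-y^2-2xy)} .
\end{equation}
Let $y_0=\tan(\pi/4-\beta/2)$ and $y_m=\min(x,y_0)$. The $y$ integral yields
\begin{equation}
\begin{split}
I_5=\frac1{2\pi}\int_0^{\pi/2}d\beta\,\beta\cot\beta\,
\Bigl[&\Li(-y_m/x)-\Li(y_m/x)-\tfrac12\Li(-y_m^2)\\
&+\Li(y_m/y_0)+\Li(-y_my_0)\Bigr].
\end{split}
\end{equation}
This is the only integral we have not reduced to standard constants. By elementary quadrature, the ranges $\beta<\pi/6$ and $\beta>\pi/6$ contribute $-1.073$ and $0.466$ to $2\pi I_5$. Hence $I_5\simeq-0.0966$.

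Inserting the five integrals in (\ref{J}) with $N=3$, we find
\begin{equation}\label{Jn}
\begin{split}
J_s&=\frac8{27}\Bigl[\Li(\tfrac12)-\frac14-\ln2\Bigr]+\frac{\zeta(3)}{16}+\frac{I_5-I_2}3
\simeq-0.140,\\
J_o&=-\frac5{18}\Bigl[\frac14+\ln2\Bigr]-\frac5{144}\Li(\tfrac12)+\frac{15}{128}\zeta(3)
\simeq-0.141 .
\end{split}
\end{equation}

\section{Inclusive cross sections}

Combining (\ref{rho}), (\ref{h}) and (\ref{sum}) gives our main result,
\begin{equation}\label{main}
\Delta^{\rm int}_\lambda=\frac{\pi}{54}\,{\cal N}\alpha_s^3
\Bigl[-X_\lambda^2J_s+X_\lambda\Bigl(\frac{X_\lambda}3+Y_\lambda\Bigr)J_o\Bigr].
\end{equation}
With the values (\ref{XY}), the spin-summed weights are
\begin{equation}
\begin{split}
\Delta^{\rm int}_{J/\psi}&=\frac\pi{54}{\cal N}\alpha_s^3\Bigl(\frac{J_o}3-19J_s\Bigr)
=0.152\,{\cal N}\alpha_s^3=1.22\,\alpha_s^3P_0,\\
\Delta^{\rm int}_{\eta_c}&=\frac{25\pi}{54}{\cal N}\alpha_s^3\Bigl(\frac{J_o}3-J_s\Bigr)
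=0.135\,{\cal N}\alpha_s^3=1.12\,\alpha_s^3P_0 .
\end{split}
\end{equation}
The $J/\psi$ coefficient $0.152$ consists of $0.196$ from the transverse states and $-0.044$ from the longitudinal one.

At a hadron collider and for $p_T\gg m$, factorization gives
\begin{equation}
\frac{d\sigma}{dp_T}=\int\frac{dz}z\,D(z,\mu_0)\,\sigma_c(p_T/z).
\end{equation}
Here $\sigma_c$ is the charm spectrum at the initial scale $\mu_0\sim m$. It includes the parton densities, the rapidity cut and, by linearity, the Altarelli--Parisi evolution. The new term is simply
\begin{equation}
\delta\frac{d\sigma}{dp_T}=\frac32\,\Delta\;\sigma_c(3p_T/2).
\end{equation}
For $\sigma_c\propto p_T^{-n}$ the relative change is $\Delta\,(2/3)^{n-1}/\int dz\,z^{n-1}D_0$. For $n=4,5,6$ the moments of (\ref{D0}) are $0.03782$, $0.02851$ and $0.02214$ times ${\cal N}$. The interference term then gives
\begin{equation}
\frac{\delta\sigma}\sigma=1.19\,\alpha_s^3,\quad1.05\,\alpha_s^3,\quad0.90\,\alpha_s^3
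\qquad(n=4,5,6).
\end{equation}

The constants (\ref{Jn}) do not depend on how the three particles were made. They apply to $gg\to J/\psi\,c\bar c$ at any $p_T$ and to $e^+e^-\to J/\psi\,c\bar c$, away from the point where all four heavy particles comove. Each spectator contributes
\begin{equation}
\delta\sigma^{\rm int}=-\frac{256\pi^2}{27}\,(m\alpha_s)^3\,\frac{d\sigma}{d^3k}\bigg|_0\;
\frac{{\rm Re}\sum{\cal M}_s^*(J_s{\cal M}_s+\varsigma J_o{\cal M}_o)}{\sum|{\cal M}_s|^2},
\end{equation}
where ${\cal M}_{s,o}$ are the tree amplitudes of that process at $k=0$.

\section{Results and discussion}

We have found that the Fermi motion expansion of $c\to J/\psi$ fragmentation has an odd term between the known $v^2$ and $v^4$ corrections. It comes from a structure of width $v$ around $z=2/3$. Its interference part adds $1.22\,\alpha_s^3\simeq4.1\,v^3$ to the relative probability and favors transverse polarization. It is distinct from the color octet terms of [2], whose lowest order coefficients are smooth at $z=2/3$.

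For $\alpha_s=0.3$ to $0.4$ this term amounts to $3\%$ to $8\%$, compared with $1.7\%$ for the $v^4$ correction of [6]. The same formulas hold for $b\to\Upsilon$. There $\alpha_s=0.2$ gives $1.0\%$, compared with $0.12\%$ in [6].

The result also bears on the sum rule invoked in [4]. The momentum sum rule involves all hadrons, so it cannot keep the yield of a single state fixed. Equation (\ref{sum}) does apply to the $J/\psi$ alone. The shape of the interference term depends on the Fermi motion, while its area relative to $|\psi(0)|^2$ does not. That area is calculable and is not zero.

The second term of (\ref{sum}) is of a different kind. Its Born expansion begins with the linearly divergent integral $\alpha_s^4\int d^3k/k^4$. The Fermi momentum cuts this off and turns it into another contribution of order $v^3$. It involves three process-independent numbers, the integrals of $|f_s|^2$, $|f_o|^2$ and ${\rm Re}\,f_s^*f_o$. It is strictly positive, since $h_3\ne0$. If no color triplet $cc\bar c$ state lies below the $J/\psi+c$ threshold, the full weight therefore satisfies
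\begin{equation}
\Delta_{J/\psi}>\Delta^{\rm int}_{J/\psi}\simeq1.22\,\alpha_s^3P_0 .
\end{equation}
We have neither evaluated this remainder nor proved that such bound states are absent. The value of $\Delta^{\rm int}$ depends on neither point.

Three further uncertainties limit the numerical estimates. First, the scale of $\alpha_s^3$ is not fixed at this order and may lie anywhere between $mv$ and $m$. Second, the derivation assumes weak coupling, which is better justified for the $\Upsilon$ than for the $J/\psi$. Third, we have calculated only the term localized at $z=2/3$. The other second and third order corrections to the fragmentation function are not included. The percentages above therefore give the size of this contribution and are not a complete third order prediction.

\end{document}
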